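\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Met}{\operatorname{Met}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\vol}{\,\omega^{[n]}}

\title[Balanced metrics on Higgs bundles]{An elementary approach to\\ balanced metrics on Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

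\begin{document}

\begin{abstract}
Garcia-Fernandez, Keller and Ross proved that limits of balanced metrics on a
Higgs bundle solve the Hitchin equation up to a conformal change, and that the
existence of a balanced metric implies Gieseker semistability. We give short
proofs of both theorems. For the first, Jensen's inequality replaces the
asymptotic expansion of the Bergman function, and uniform convergence of the
metrics suffices. For the second, one trace identity replaces the moment map
theory, and yields polystability.
\end{abstract}

\maketitle

\section*{Introduction}

Balanced metrics are finite dimensional models for canonical metrics in complex
geometry. One expects them to converge to solutions of a curvature equation,
and to exist only on stable objects. For holomorphic vector bundles this
picture is due to Wang \cite{W1,W2}, building on work of Donaldson \cite{D}.

Let $(E,\phi)$ be a Higgs bundle of rank $r\ge 2$ on a polarized manifold
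$(X,L)$ with K\"ahler form $\omega$ and volume $V$. The relevant curvature
equation for a hermitian metric $h$ on $E$ is the \emph{Hitchin equation}
\cite{Hitchin,Simpson}
\[
 \Lambda\big(\ii F_h+[\phi,\phi^{*h}]\big)=\frac{\mu(E)}{V}\,\Id_E .
\]
Garcia-Fernandez, Keller and Ross \cite{GKR} quantized it as follows. Put
\[
 \fC_k(h)=\frac{\Lambda[\phi,\phi^{*h}]}{k+2(r-1)|\phi|_h^2},
 \qquad \widehat h=h(\Id_E-\fC_k(h)),
 \qquad c_k=\frac{h^0(E\otimes L^k)}{rV}.
\]
Then $h$ is \emph{balanced at level $k$} if the Bergman function of
$\widehat h$ equals $c_k(\Id_E-\fC_k(h))$. The aim of this paper is to derive
the two main theorems of \cite{GKR} directly from this definition.

\subsection*{Statement of Results}

Write $S$ for the scalar curvature of $\omega$ and $\overline S$ for its mean
value.

\begin{letterthm}\label{thmA}
Let $h_k$ be balanced at level $k$, and assume that $h_k$ converges uniformly,
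as $k\to\infty$, to a smooth hermitian metric $h_\infty$. Then
\[
 \Lambda\big(\ii F_{h_\infty}+[\phi,\phi^{*h_\infty}]\big)
 =\Big(\frac{\mu(E)}{V}-\frac12(S-\overline S)\Big)\Id_E ,
\]
and a metric conformal to $h_\infty$ solves the Hitchin equation.
\end{letterthm}

This is \cite[Theorem A]{GKR}. The proof there passes to the limit in the
curvature of $\widehat h_k$, and so uses convergence of derivatives, which we
do not assume.

\begin{letterthm}\label{thmB}
Given $(E,\phi)$, there is a $k_0$ such that if $(E,\phi)$ has a balanced
metric at some level $k\ge k_0$, then $(E,\phi)$ is Gieseker polystable. In
particular it is Gieseker semistable, and it is Gieseker stable unless it is a
direct sum of two non-zero Higgs bundles.
\end{letterthm}

This contains \cite[Theorem B]{GKR}, since such a splitting is excluded when
$E$ or $(E,\phi)$ is irreducible, and when $(E,\phi)$ is simple.

Both proofs start from the same reformulation of the balanced condition
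(Lemma~\ref{lem:trace}). Testing it on a vector in one fibre produces a section
with a large value at one point. Jensen's inequality limits the size of that
value, and this gives the equation of Theorem~\ref{thmA} as an
\emph{inequality}. The traces of the two sides have the same integral, so
equality holds. Testing it on the projection to a subsheaf gives
Theorem~\ref{thmB}. Besides calculus and basic K\"ahler geometry, we use only
Serre vanishing and the Riemann--Roch theorem.

\subsection*{Context and Comparison with other work}

In \cite{GKR}, following Donaldson \cite{D}, Theorem~\ref{thmA} is a quick
consequence of a substantial theorem: the asymptotic expansion of the Bergman
function \cite{Catlin,MM,Zelditch}, with its second coefficient and with a
remainder that is uniform in the metric. Proofs of that expansion construct
global holomorphic sections, by $\bar\partial$-estimates, spectral theory or
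microlocal analysis. Our point is that this is unnecessary. The balanced
condition supplies the sections, and the only estimate needed is
Lemma~\ref{lem:submean}, which is local and scalar.

The techniques have precedents. Combining a local upper bound for the Bergman
function with a dimension count is, at leading order, an idea of Berndtsson
\cite{Berndtsson} and Berman \cite{Berman}. Upper bounds obtained from Jensen's
inequality and the subharmonicity of $\log|f|^2$ appear in the work of
B{\l}ocki and Darvas \cite{BD}; see also \cite{BB}. We average against a
Gaussian, which gives the sharp second order term. (Charles \cite{Charles}
gives an elementary identification of that term in the expansion.) To dispense
with convergence of derivatives we use the maximum point argument from the
theory of viscosity solutions, as in \cite{BS}.

The proof of Theorem~\ref{thmB} in \cite{GKR} constructs a K\"ahler form on a
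parameter space, computes its moment map, and finds the limiting weight along a
degeneration, partly by appeal to \cite{GFR}. None of this is needed here. The
closest earlier argument is that of Andersson \cite[Theorem 5.17]{Andersson},
who treats $\phi=0$ over homogeneous manifolds using an orthonormal basis
adapted to a subsheaf. Proposition~\ref{prop:identity} uses the same device,
and turns it into an exact formula that includes the Higgs field. The pointwise
identity \eqref{eq:commutator} that gives the Higgs term its sign is standard
\cite{Simpson}, and is also used in \cite{GKR}.

\section{Notation and Preliminaries}

\subsection{The polarized manifold}

Let $X$ be a connected projective manifold of dimension $n$, and let $(L,h_L)$
be a hermitian line bundle for which $\omega=\ii F_{h_L}$ is K\"ahler. Locally
\[
 h_L=e^{-\psi},\qquad
 \omega=\ii\,\partial\bar\partial\psi
 =\ii\sum g_{a\bar b}\,dz_a\wedge d\bar z_b .
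\]
We set $\omega^{[n]}=\omega^n/n!$ and $V=\int_X\omega^{[n]}$, write $\Lambda$
for the trace with respect to $\omega$, and put
\[
 \Delta=\ii\,\Lambda\partial\bar\partial,\qquad S=-\Delta\log\det g .
\]

Let $E$ be a holomorphic vector bundle of rank $r\ge2$, let $\Met(E)$ be the
space of its smooth hermitian metrics, and abbreviate $E(k)=E\otimes L^k$. The
factor $h_L^k$ is always understood in norms and inner products. The slope of
$E$ is $\mu(E)=\frac1r\int_X\tr(\ii\,\Lambda F_h)\vol$. By Serre vanishing and
Hirzebruch--Riemann--Roch, for large $k$,
\begin{equation}\label{eq:RR}
 c_k:=\frac{h^0(E(k))}{rV}
 =\Big(\frac{k}{2\pi}\Big)^n
 \Big(1+\frac1k\Big(\frac{\mu(E)}V+\frac{\overline S}2\Big)+O(k^{-2})\Big).
\end{equation}
(The powers of $2\pi$ are suppressed in \cite{GKR}.) We consider only levels
$k\ge1$ for which $c_k>0$.

\subsection{Higgs bundles}

A \emph{Higgs field} is a section $\phi\in H^0(\End(E)\otimes\Omega^1_X)$ with
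$\phi\wedge\phi=0$. Let $\phi_a\in\End(E_x)$ be its components in a unitary
coframe at $x$. For $h\in\Met(E)$ we have
$|\phi|_h^2=\sum_a\tr(\phi_a\phi_a^*)$, and as in \cite{GKR} the symbol
$\Lambda[\phi,\phi^{*h}]$ stands for the $h$-hermitian endomorphism
\[
 A(h)=\sum_a(\phi_a\phi_a^*-\phi_a^*\phi_a).
\]
It is trace-free, and $A(h)\le\sum_a\phi_a\phi_a^*\le|\phi|_h^2\,\Id_E$.

A coherent subsheaf $F\subset E$ is \emph{invariant} if
$\phi(F)\subset F\otimes\Omega^1_X$. For $F\neq0$ put
$p_F(k)=\chi(F(k))/\rk F$, and order polynomials by their values at large $k$.
The pair $(E,\phi)$ is \emph{Gieseker semistable} (resp.\ \emph{stable}) if
$p_F\le p_E$ (resp.\ $p_F<p_E$) for every invariant $0\ne F\subsetneq E$. It is
\emph{Gieseker polystable} if it is a direct sum of Gieseker stable Higgs
bundles $E_j$ with $p_{E_j}=p_E$.

\section{Balanced Metrics: definition and reformulation}

For $h\in\Met(E)$ let $L^2(h)$ be the inner product $\int_X(s,s')_h\vol$ on
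$H^0(E(k))$. The \emph{Bergman function} of $h$ is
$B_k(h)=\sum_i(\,\cdot\,,s_i)_h\,s_i$, where $\{s_i\}$ is any
$L^2(h)$-orthonormal basis. The endomorphism
\[
 \fC_k(h)=\frac{A(h)}{k+2(r-1)|\phi|_h^2}
\]
is at most $\frac12\Id_E$, so
$(v,v')_{\widehat h}=((\Id_E-\fC_k(h))v,v')_h$ defines a metric $\widehat h$.

\begin{definition}[{\cite[Section 3]{GKR}}]
The metric $h$ is \emph{balanced at level $k$} if
$B_k(\widehat h)=c_k(\Id_E-\fC_k(h))$.
\end{definition}

\begin{lemma}\label{lem:trace}
Let $h$ be balanced at level $k$, let $\{s_i\}$ be an
$L^2(\widehat h)$-orthonormal basis of $H^0(E(k))$, and let $y\in X$.
\begin{enumerate}
\item For every $T\in\End(E_y)$ we have
$\sum_i(Ts_i(y),s_i(y))_h=c_k\tr T$.
\item For every $\xi\in E_y^*$ there is an $s\in H^0(E(k))$ with
$\|s\|_{L^2(\widehat h)}=1$ and $|\xi(s(y))|^2=c_k|\xi|_h^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since
$B_k(\widehat h)=\big(\sum_i(\,\cdot\,,s_i)_h\,s_i\big)\circ(\Id_E-\fC_k(h))$,
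the balanced condition says that $\sum_i(\,\cdot\,,s_i)_h\,s_i=c_k\Id_E$.
Composing with $T$ and taking the trace gives (1). Now write
$\xi=(\,\cdot\,,v)_h$ and take $T=\xi(\,\cdot\,)v$. We get
$\sum_i|\xi(s_i(y))|^2=c_k|\xi|^2_h$. The left side is the squared norm of the
linear map $s\mapsto\xi(s(y))\in L^k_y$, and this norm is attained on the unit
sphere.
\end{proof}

\section{Balanced Metrics and the Hitchin Equation}

We begin with a mean value inequality for local sections of $L^k$. It does not
involve $E$.

\begin{lemma}\label{lem:submean}
Let $w$ be a smooth real function on an open set $U\subset X$, and let
$x\in U$. For all $y$ in a neighbourhood of $x$ and all $f\in H^0(U,L^k)$,
\[
 |f(y)|^2e^{-w(y)}\le\Big(\frac k{2\pi}\Big)^n
 \exp\Big(\frac{\Delta w(y)+\frac12S(y)}{k}+O(k^{-2})\Big)
 \int_U|f|^2e^{-w}\vol .
\]
The neighbourhood and the implied constant do not depend on $f$, $y$ or $k$.
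\end{lemma}

\begin{proof}
We may assume $f(y)\ne0$. Trivialize $L$ near $x$, so that
$|f|^2=|f_0|^2e^{-k\psi}$ with $f_0$ a holomorphic function. Take holomorphic
coordinates $z$ centred at $y$ in which $g=I+O(|z|^2)$. They arise from one
fixed chart by a quadratic substitution whose coefficients depend continuously
on $y$. So for $y$ near $x$ they are defined on a ball
$B=\{|z|\le\delta\}\subset U$ of fixed radius, on which the derivatives of
$\psi$, $w$ and $\log\det g$ are bounded independently of $y$. All the error
terms below are therefore uniform.

Let $d\lambda=\prod_a\ii\,dz_a\wedge d\bar z_a$, so that
$\omega^{[n]}=\det g\,d\lambda$. Denote by $\langle\,\cdot\,\rangle$ the
average over $B$ with respect to $e^{-k|z|^2}d\lambda$, and by $Z$ the mass of
this measure. With $\rho=\psi-|z|^2$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
 \log\int_U|f|^2e^{-w}\vol\ \ge\ \log Z+\langle\log|f_0|^2\rangle
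 -k\langle\rho\rangle+\langle\log\det g\rangle-\langle w\rangle .
\end{equation}
As $\log|f_0|^2$ is subharmonic and the measure is radial,
$\langle\log|f_0|^2\rangle\ge\log|f_0(y)|^2$.

Up to exponentially small errors, $Z=(2\pi/k)^n$ and
$\langle|z^\alpha|^2\rangle=\alpha!\,k^{-|\alpha|}$, while
$\langle z^\alpha\bar z^\beta\rangle=0$ for $\alpha\ne\beta$. Hence Taylor's
formula with remainder $O(|z|^6)$ shows that, for a smooth function $\theta$,
\[
 \langle\theta\rangle=\theta(0)+\frac{D\theta(0)}{k}
 +\frac{D^2\theta(0)}{2k^2}+O(k^{-3}),
 \qquad D=\sum_a\frac{\partial^2}{\partial z_a\partial\bar z_a}.
\]
At the origin $D$ agrees with $\Delta$. Moreover
$D\rho=\tr(g-I)=\log\det g+O(|z|^4)$, so $D\rho(0)=0$ and
$D^2\rho(0)=D\log\det g(0)=-S(y)$. Thus, modulo $O(k^{-2})$,
\[
 k\langle\rho\rangle=k\psi(y)-\frac{S(y)}{2k},\qquad
 \langle\log\det g\rangle=-\frac{S(y)}k,\qquad
 \langle w\rangle=w(y)+\frac{\Delta w(y)}k .
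\]
Substituting in \eqref{eq:jensen} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Consider the $h_\infty$-hermitian endomorphism
\[
 K=\ii\,\Lambda F_{h_\infty}+A(h_\infty)
 +\Big(\frac{S-\overline S}2-\frac{\mu(E)}V\Big)\Id_E .
\]
We must show that $K=0$. Since $\int_X\tr K\vol=0$, it is enough to show that
$(Kv,v)_{h_\infty}\ge0$ for each $x\in X$ and each unit vector $v\in E_x$.

Take coordinates $t$ centred at $x$, and a holomorphic frame of $E$ whose first
vector at $x$ is $v$ and in which the matrix of $h_\infty$ is $H=I+O(|t|^2)$.
Let $\xi$ be the first element of the dual frame, and work on the closure of a
small coordinate ball $U$ about $x$. Put
\[
 u_k=\log|\xi|^2_{h_k},\qquad u=\log|\xi|^2_{h_\infty},\qquad w=u+|t|^4 .
\]
Then $u=\log(H^{-1})_{11}=1-H_{11}+O(|t|^4)$, so
\begin{equation}\label{eq:curv}
 \Delta w(x)=-\Delta H_{11}(x)=(\ii\,\Lambda F_{h_\infty}v,v)_{h_\infty}.
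\end{equation}

Write $\xi=(\,\cdot\,,v_k)_{h_k}=(\,\cdot\,,v_\infty)_{h_\infty}$, so that
$v_\infty(x)=v$. We have
$|\xi|^2_{\widehat h_k}=((\Id_E-\fC_k(h_k))^{-1}v_k,v_k)_{h_k}$. Since
$v_k\to v_\infty$ and $k\,\fC_k(h_k)\to A(h_\infty)$ uniformly, it follows
that, uniformly on $\overline U$,
\begin{equation}\label{eq:hat}
 \log|\xi|^2_{\widehat h_k}=u_k+\frac{a+o(1)}k,\qquad
 a:=\frac{(A(h_\infty)v_\infty,v_\infty)_{h_\infty}}{|v_\infty|_{h_\infty}^2}.
\end{equation}

Let $m_k$ be the maximum of $u_k-w$ on $\overline U$, attained at $y_k$. As
$u_k-w$ converges uniformly to $-|t|^4$, we have $y_k\to x$. Let $s$ be the
section that Lemma~\ref{lem:trace}(2) provides for $h_k$ and $\xi(y_k)$, and
set $f=\xi(s)\in H^0(U,L^k)$. Then
\[
 |f(y_k)|^2e^{-w(y_k)}=c_k\,e^{m_k}.
\]
On the other hand $|f|\le|\xi|_{\widehat h_k}|s|_{\widehat h_k}$ and
$\|s\|_{L^2(\widehat h_k)}=1$, so \eqref{eq:hat} gives
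\[
 \int_U|f|^2e^{-w}\vol\le\exp\Big(m_k+\frac{\sup_Ua+o(1)}k\Big).
\]
Insert these two facts in Lemma~\ref{lem:submean} with $y=y_k$. The factor
$e^{m_k}$ cancels, leaving
\[
 k\log\big((2\pi/k)^nc_k\big)\le\Delta w(y_k)+\tfrac12S(y_k)+\sup_Ua+o(1).
\]
Let $k\to\infty$, using \eqref{eq:RR}, and then shrink $U$ to $x$. We obtain
\[
 \frac{\mu(E)}V+\frac{\overline S}2\le\Delta w(x)+\frac{S(x)}2+a(x).
\]
By \eqref{eq:curv} this is the inequality $(Kv,v)_{h_\infty}\ge0$. Hence $K=0$.

Finally, $S-\overline S$ has mean zero, so there is a smooth real function
$\eta$ with $\Delta\eta=-\frac12(S-\overline S)$. Replacing $h_\infty$ by
$e^\eta h_\infty$ leaves $A$ unchanged and subtracts $(\Delta\eta)\Id_E$ from
$\ii\,\Lambda F$. So $e^\eta h_\infty$ solves the Hitchin equation.
\end{proof}

\section{Balanced Metrics and Gieseker Stability}

Let $0\neq F\subset E$ be an invariant coherent subsheaf. It is a subbundle
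over a dense Zariski open set $X^\circ$, and there we denote by $\pi$ the
$h$-orthogonal projection onto $F$. Invariance means that
$\phi_a\pi=\pi\phi_a\pi$, and so on $X^\circ$
\begin{equation}\label{eq:commutator}
 \tr(\pi A(h))=|\pi\phi|_h^2-|\phi\pi|_h^2
 =|\pi\phi|_h^2-|\pi\phi\pi|_h^2=|\pi\phi(\Id_E-\pi)|_h^2 .
\end{equation}

\begin{proposition}\label{prop:identity}
If $h$ is balanced at level $k$, then
\[
 \frac{h^0(F(k))}{\rk F}\le\frac{h^0(E(k))}{r}.
\]
If equality holds, then $F$ is a subbundle and its $h$-orthogonal complement is
an invariant holomorphic subbundle.
\end{proposition}

\begin{proof}
Put $m=h^0(F(k))$, and choose an $L^2(\widehat h)$-orthonormal basis $\{s_i\}$
of $H^0(E(k))$ whose first $m$ elements span $H^0(F(k))$.
Lemma~\ref{lem:trace}(1) with $T=\pi(\Id_E-\fC_k(h))\pi$ gives
\[
 \sum_i|\pi s_i|^2_{\widehat h}=c_k\big(\rk F-\tr(\pi\,\fC_k(h))\big)
 \quad\text{on }X^\circ .
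\]
Integrate over $X^\circ$. Each term with $i\le m$ contributes $1$, because
$\pi s_i=s_i$. Using \eqref{eq:commutator} we find
\begin{equation}\label{eq:identity}
\begin{split}
 \frac{\rk F}{r}\,h^0(E(k))-h^0(F(k))
 ={}&\sum_{i>m}\int_{X^\circ}|\pi s_i|^2_{\widehat h}\vol\\
 &+c_k\int_{X^\circ}\frac{|\pi\phi(\Id_E-\pi)|^2_h}{k+2(r-1)|\phi|_h^2}\vol .
\end{split}
\end{equation}
The right side is non-negative, which proves the inequality.

Suppose that it vanishes. Then on $X^\circ$ we have $\pi s_i=0$ for $i>m$, and
$\pi\phi(\Id_E-\pi)=0$. For $x\in X$ let $F'_x$ and $G_x$ be the subspaces of
$E_x$ spanned, after trivializing $L_x$, by the $s_i(x)$ with $i\le m$ and with
$i>m$ respectively. They are $h$-orthogonal for $x\in X^\circ$, hence for all
$x$ by continuity, and together they span $E_x$ by Lemma~\ref{lem:trace}(2).
Their dimensions are lower semicontinuous with sum $r$, and so are constant.
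Thus $E=F'\oplus G$ is an orthogonal sum of holomorphic subbundles.

Over $X^\circ$ we have $F'\subset F$ and $G\subset F^\perp$, so both
inclusions are equalities there. As $F'(k)$ is generated by sections of $F(k)$,
we have $F'\subset F$ as sheaves on $X$. Then $F/F'$ is a torsion subsheaf of
the vector bundle $E/F'$, so $F=F'$. Lastly, $\pi\phi(\Id_E-\pi)=0$ says that
$G$ is invariant over $X^\circ$, and therefore over $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Suppose first that $(E,\phi)$ is not semistable, and fix an invariant $F$ with
$p_F>p_E$. By Serre vanishing there is a $k_0$ such that
$h^0(F(k))/\rk F>h^0(E(k))/r$ for all $k\ge k_0$. By
Proposition~\ref{prop:identity} there is no balanced metric at any of these
levels.

Suppose next that $(E,\phi)$ is semistable. Consider chains
\[
 0=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_l=E
\]
of invariant subsheaves with $p_{F_j}=p_E$ for $j\geq1$. The ranks in such a
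chain increase strictly, since a non-zero sheaf has non-zero Hilbert
polynomial. So we may fix a chain of maximal length. Choose $k_0$ such that
$h^0(F_j(k))=\chi(F_j(k))>0$ for all $j\geq1$ and $k\ge k_0$.

If $h$ is balanced at a level $k\ge k_0$, then every $F_j$ with $j\ge1$ gives
equality in Proposition~\ref{prop:identity}. Hence the
$E_j=F_j\cap F_{j-1}^\perp$ are invariant holomorphic subbundles with
$F_j=F_{j-1}\oplus E_j$. It follows that $E=\bigoplus_jE_j$ and $p_{E_j}=p_E$.
Let $0\ne G\subsetneq E_j$ be invariant. Then $p_G\le p_E$ by semistability,
and equality would allow us to lengthen the chain by inserting
$F_{j-1}\oplus G$. So each $E_j$ is stable, and $(E,\phi)$ is polystable.
\end{proof}

\begin{remark}
One can take $k_0$ independent of $\phi$. Indeed, by a lemma of Grothendieck
\cite[Lemma 1.7.9]{HL}, the torsion-free quotients of $E$ of slope at most
$\mu(E)$ form a bounded family, and hence so do their kernels. These kernels
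have finitely many Hilbert polynomials and satisfy Serre vanishing uniformly.
The subsheaves used above can be taken among them, because saturation preserves
invariance and rank, and strictly increases the Hilbert polynomial of an
unsaturated subsheaf.
\end{remark}

\end{document}
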